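\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}

\title{Dimension-free stability of the Poincaré constant\\ of log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an isotropic log-concave measure whose Poincaré constant is close to $1$ has nearly the Gaussian isoperimetric profile, with an error independent of the dimension. The converse also holds, and both properties are equivalent to smallness of the Stein discrepancy in each fixed direction. The main step is a Bakry-Émery criterion in which uniform convexity is required only at most points for each direction.
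\end{abstract}

\section{Introduction}

The Poincaré constant $C_P(\nu)$ of a probability measure $\nu$ on $\R^d$ is the least $C$ such that
$$\mathrm{Var}_\nu(f)\le C\int|\nabla f|^2d\nu$$
for all Lipschitz $f$. If $\nu$ is isotropic, that is, centered with identity covariance, linear functions show that $C_P(\nu)\ge1$.

Equality characterizes the standard Gaussian measure $\gamma_d$, by results of Borovkov and Utev \cite{BU} and of Chen and Lou \cite{CL}. Utev \cite{U} gave a stable version on the line. Courtade, Fathi and Pananjady \cite{CFP} then used Stein's method to prove
\begin{equation}\label{cfp}
W_2(\nu,\gamma_d)^2\le d\,(C_P(\nu)-1).
\end{equation}
Serres \cite{S} carried the method over to reversible diffusions, where it controls the law of a first eigenfunction.

The factor $d$ in \eqref{cfp} is unavoidable: tensor powers of a non-Gaussian measure keep the same Poincaré constant and become singular to the Gaussian in the limit. So a Poincaré constant near $1$ does not make $\nu$ close to $\gamma_d$ in high dimension. We show that, if $\nu$ is log-concave, it nevertheless forces the Gaussian isoperimetric inequality, with its sharp constant, up to a small error.

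Let $\nu^+(A)=\liminf_{h\to0}\nu(A^h\setminus A)/h$, where $A^h$ is the $h$-neighborhood of $A$, and let $I_\nu(p)=\inf\{\nu^+(A):\nu(A)=p\}$. The Gaussian profile is $I=\Phi'\circ\Phi^{-1}$, with $\Phi$ the normal distribution function. The \emph{directional Stein discrepancy} $S(\nu)$ is the least $S$ such that
$$\Big|\int\big((x\cdot\theta)f-\partial_\theta f\big)\,d\nu\Big|\le S\,\Big(\int|\nabla f|^2d\nu\Big)^{1/2}$$
for all unit vectors $\theta$ and all Lipschitz $f$.

\begin{thm}\label{main}
Let $\nu_n$ be isotropic log-concave measures on $\R^{d_n}$, where the dimensions $d_n$ are arbitrary. The following are equivalent:
$$\mathrm{(i)}\ \ C_P(\nu_n)\to1;\qquad \mathrm{(ii)}\ \ S(\nu_n)\to0;\qquad \mathrm{(iii)}\ \ \sup_{0<p<1}|I_{\nu_n}(p)-I(p)|\to0.$$
\end{thm}

In particular $\|I_\nu-I\|_\infty\le\phi(C_P(\nu)-1)$ for a universal function $\phi$ tending to $0$ at $0$. Our proof does not give an explicit $\phi$. The theorem controls the laws of all Lipschitz functions, however many coordinates they involve.

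\begin{corol}\label{obs}
For every $\delta>0$ there is $\eps>0$ with the following property in every dimension. If $\nu$ is isotropic and log-concave with $C_P(\nu)\le1+\eps$, then for every $1$-Lipschitz $f:\R^d\to\R$ there is a $1$-Lipschitz $g:\R\to\R$ with $W_1(f_\#\nu,g_\#\gamma_1)\le\delta$.
\end{corol}

We derive these results from a curvature criterion. Let $d\nu=e^{-V}dx$ be a probability measure with $V:\R^d\to\R$ smooth and convex. Put $L=-\Delta+\nabla V\cdot\nabla\ge0$ and $P_t=e^{-tL}$, and define by functional calculus
$$K=\min(\nabla^2V,\Id),\qquad \eps(\nu)=\Big\|\int(\Id-K)\,d\nu\Big\|_{op}.$$
The Bakry-Émery condition $\nabla^2V\ge\Id$ means $\eps(\nu)=0$, and it implies $I_\nu\ge I$ by the theorem of Bakry and Ledoux \cite{BL}. Since the norm is outside the integral, $\eps(\nu)$ can be small even though $\nabla^2V$ has a kernel at every point.

\begin{thm}\label{BE}
For every $\delta>0$ there is $\eps>0$, independent of $d$, such that $\eps(\nu)\le\eps$ implies $C_P(\nu)\le1+\delta$, $I_\nu\ge I-\delta$, and
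\begin{equation}\label{comm}
\int\big(|\nabla P_tf|-e^{-t}P_t|\nabla f|\big)_+\,d\nu\le\delta e^{-t/2}\|\nabla f\|_\infty
\end{equation}
for all $t\ge0$ and all Lipschitz $f$.
\end{thm}

Most of the work goes into a spectral estimate. Call the factors of $(\R^d)^{\otimes m}$ \emph{slots}, and write $A^{(i)}$ for a matrix $A$ acting on slot $i$. On fields $F:\R^d\to(\R^d)^{\otimes m}$, let $L_m=L+\sum_{i=1}^m(\nabla^2V)^{(i)}$.

\begin{thm}\label{tensor}
For all $m\ge1$ and $\delta>0$ there is $\eps>0$, independent of $d$, such that $\eps(\nu)\le\eps$ implies $L_m\ge m-\delta$.
\end{thm}

The idea is the following. A slot of $F$ can escape the curvature only by pointing in a direction that varies with $x$, as $x/|x|$ does. We differentiate $F$ and remove its mean repeatedly, until almost nothing is left (Section \ref{chain}). The means have no varying slot, and one differentiation removes at most one such slot (Section \ref{rare}). It also creates a slot, which either varies or costs one unit of energy in Bochner's formula. Hence the energy of $F$ is at least its number of varying slots. The difficulty is that the number of steps has no dimension-free bound, so errors must be summed over the whole chain (Section \ref{limit}). Theorems \ref{BE} and \ref{main} are proved in Sections \ref{iso} and \ref{stein}, and Section \ref{comparison} compares them with earlier results.

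Two tools are adapted from the recent work on the Kannan-Lovász-Simonovits (KLS) conjecture. Chains of centered gradients, with approximate symmetry obtained from Bochner's formula, come from Song and Zhang \cite{SZ} and Bizeul, Klartag and Lehec \cite{BKL}; see also Fathi \cite{F}. The use of the Poincaré inequality for a conjugated matrix field in Lemma \ref{powers} follows the treatment of the moment map by Chen and Klartag \cite{CK} and Letwin \cite{Let}; see also \cite{M2}. We also use the KLS theorem itself \cite{SZ,BKL,BK}. With the constant of \cite{BK}, it states that $C_P(\nu)\le25\|\mathrm{Cov}(\nu)\|_{op}$ for every log-concave $\nu$.

\section{The gradient chain}\label{chain}

\subsection{Setting}

We write $\nu(F)=\int Fd\nu$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\nu)$. The operators $L$ and $P_t$ act componentwise on tensor fields, and $\nabla$ creates a new slot. Let $\vec L=L+\nabla^2V$, with the Hessian acting on that slot, and $\vec P_t=e^{-t\vec L}$. Let $X_t$ be the stationary diffusion generated by $-L$, and let $\dot J_t=-J_t\nabla^2V(X_t)$ with $J_0=\Id$. By convexity, $J_t$ is a contraction. We use the standard Feynman-Kac, commutation and reverse Poincaré formulas (see \cite{BGL}):
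\begin{equation}\label{standard}
e^{-tL_m}F(X_0)=\E[J_t^{\otimes m}F(X_t)\,|\,X_0],\qquad \nabla P_t=\vec P_t\nabla,\qquad |\nabla P_tF|^2\le\frac{P_t|F|^2}{2t}.
\end{equation}
Bochner's formula reads $\|Lh\|^2=\|\nabla^2h\|^2+\langle\nabla^2V\nabla h,\nabla h\rangle$.

\begin{lemm}
If $\eps(\nu)\le1/100$, then the spectral gap of $L$ is at least $\lambda:=1/100$.
\end{lemm}
\begin{proof}
Let $\sigma^2=\|\mathrm{Cov}(\nu)\|_{op}=\mathrm{Var}_\nu(x\cdot\theta)$ with $|\theta|=1$, and let $Z=\nabla L^{-1}(x\cdot\theta-\nu(x\cdot\theta))$. The KLS theorem gives $\|Z\|\le5\sigma^2$, and Bochner's formula gives $\langle KZ,Z\rangle\le\sigma^2$. Hence
$$\sigma^2=\langle KZ,\theta\rangle+\langle Z,(\Id-K)\theta\rangle\le\sigma+\sigma^2/2.$$
So $\sigma\le2$ and $C_P(\nu)\le100$.
\end{proof}

Until the end of Section \ref{limit} we assume that $\eps(\nu)\le1/100$ and that $V$ is uniformly convex. The convexity constant enters no estimate. We fix $m\ge1$ and $\eta\in(0,1/4)$. Constants $C$ depend only on $(m,\eta)$, and constants $C_m$ only on $m$.

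\subsection{Construction of the chain}

Put $G(\ell)=(\ell+\eta\lambda)^{-1/2-\eta}$ and $g(\ell)=\ell G(\ell)^2$. Then
\begin{equation}\label{slope}
\eta/2\le-\ell g'(\ell)/g(\ell)\le2\eta\qquad(\ell\ge\lambda).
\end{equation}
Let $u_0=F$ be a field with $m$ slots such that $\|F\|=1$ and $\|\nabla F\|^2\le m$. Given $u_j$, let $v_j=u_j-\nu(u_j)$. If $\|v_j\|^2\le\eta$, stop and put $j_*=j$. Otherwise let $\sigma_j$ be the spectral measure of $v_j/\|v_j\|$ for $L$, and set
$$c_j=\Big(\int g\,d\sigma_j\Big)^{-1/2},\qquad h_j=c_jG(L)v_j,\qquad T_j=c_j\nabla G(L),\qquad u_{j+1}=\nabla h_j=T_ju_j.$$
The field $u_j$ has the $m$ \emph{original} slots and $j$ further slots. We label the latter by their \emph{age} $1,\dots,j$, the newest having age $1$. From now on, numerical superscripts refer to ages.

\begin{lemm}\label{energy}
The index $j_*$ is finite, and
\begin{equation}\label{sums}
\sum_{j=1}^{j_*}\langle K^{(1)}u_j,u_j\rangle\le\|\nabla F\|^2,\qquad 1-\eta\le\sum_{j=0}^{j_*}|\nu(u_j)|^2\le1.
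\end{equation}
Moreover $\|T_j\|^2\le\omega:=(m/(\eta\lambda))^{2\eta}$ and $c_j\le C_m$. Finally, there are $\alpha_j\in[\sqrt\lambda,C]$ with
\begin{equation}\label{mono}
\sum_{j<j_*}\big(\|\alpha_jh_j-u_j\|^2+\|\alpha_j^{-1}Lh_j-u_j\|^2\big)\le C.
\end{equation}
\end{lemm}
\begin{proof}
By commutation, the spectral measure of $u_{j+1}$ for $\vec L$ is $\|v_j\|^2c_j^2g\,\sigma_j$. In particular $\|u_{j+1}\|=\|v_j\|$. As $g$ decreases, Chebyshev's association inequality gives
\begin{equation}\label{cheb}
\langle\phi(\vec L)u_{j+1},u_{j+1}\rangle\le\langle\phi(L)u_j,u_j\rangle
\end{equation}
for nondecreasing $\phi$ with $\phi(0)=0$. For $\phi(\ell)=\ell$ we have, more precisely,
$$\|\nabla u_{j+1}\|^2+\langle(\nabla^2V)^{(1)}u_{j+1},u_{j+1}\rangle+\|v_j\|^2\Delta_j=\|\nabla u_j\|^2,\qquad \Delta_j=\int\ell\,(1-c_j^2g)\,d\sigma_j\ge0.$$
Uniform convexity therefore forces $j_*<\infty$. Summation gives \eqref{sums} and $\sum\Delta_j\le m/\eta$. Also $\int\ell\,d\sigma_j\le m/\eta$, so \eqref{slope} and Jensen's inequality give $c_j^2g(\lambda)\le\omega$. This bounds $\|T_j\|$ and $c_j$.

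Define $\ell_j=\alpha_j^2\ge\lambda$ by $c_j^2g(\ell_j)=1$. By \eqref{slope}, $(\ell_j/\lambda)^{\eta/2}\le\omega$ and
$$\Delta_j=\int(\ell-\ell_j)\Big(1-\frac{g(\ell)}{g(\ell_j)}\Big)d\sigma_j\ge\frac\eta2\int\frac{(\ell-\ell_j)^2}{\max(\ell,\ell_j)}\,d\sigma_j.$$
The fields $\alpha_jh_j$ and $\alpha_j^{-1}Lh_j$ are obtained from $v_j$ by the multipliers $G(\ell)/G(\ell_j)$ and $\ell G(\ell)/(\ell_jG(\ell_j))$. On $[\lambda,\infty)$ these are $C$-Lipschitz, at most $C\sqrt\ell$, and equal to $1$ at $\ell_j$. So the $j$-th term of \eqref{mono} is at most $C\Delta_j+2|\nu(u_j)|^2$.
\end{proof}

Note that $\omega-1\le C_m\eta\log(1/\eta)$.

\subsection{Approximate symmetry}

For a matrix field $0\le A\le\Id$ and an age $i$, put
$$[A]_i=\Big(\sum_{j=i}^{j_*}\langle A^{(i)}u_j,u_j\rangle\Big)^{1/2}.$$

\begin{lemm}\label{swap}
Let $\tau_k$ exchange the slots of ages $k$ and $k+1$, and let $s_j=\|u_j-\tau_1u_j\|$. Then
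$$\Big(\sum_{j=2}^{j_*}s_j^2\Big)^{1/2}\le C_m\log(1/\eta),\qquad [A]_i\le[A]_1+C_m\,i\,\omega^{i/2}\log(1/\eta).$$
\end{lemm}
\begin{proof}
For $s>0$ and $1\le j<j_*$, let $z_j=(\vec L+s)^{-1}u_j$ and $z_j'=(L+s)^{-1}u_j$. The field $z_j$ is a gradient, so $\nabla z_j$ is fixed by $\tau_1$. Let $\phi(\ell)=\ell/(\ell+s)$. Since $L\le\vec L$,
$$\|\nabla(z_j'-z_j)\|^2\le\|(L+s)^{1/2}(z_j'-z_j)\|^2\le\langle u_j,z_j'-z_j\rangle=s^{-1}\langle(\phi(\vec L)-\phi(L))u_j,u_j\rangle.$$
By \eqref{cheb}, the sum over $j$ is bounded by a telescoping sum, and so by $s^{-1}\min(1,m/s)$. With $\beta=1/2+\eta$ we have
$$G(\ell)=\frac{\sin\pi\beta}{\pi}\int_{\eta\lambda}^\infty\frac{(s-\eta\lambda)^{-\beta}}{\ell+s}\,ds.$$
Minkowski's inequality now gives
$$\Big(\sum s_j^2\Big)^{1/2}\le C_m\int_{\eta\lambda}^\infty(s-\eta\lambda)^{-\beta}s^{-1/2}\min(1,m/s)^{1/2}\,ds\le C_m\log(1/\eta),$$
because $(\eta\lambda)^{-\eta}$ is bounded.

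The operators $T_j$ act componentwise, so $\|u_j-\tau_ku_j\|\le\omega^{(k-1)/2}s_{j-k+1}$. The second claim follows by bringing slot $i$ to position $1$ with $\tau_{i-1},\dots,\tau_1$.
\end{proof}

\subsection{Smoothing the curvature}

For $0<a\le1$ let $\psi_a=\int_0^\infty ae^{-at}P_tK\,dt$. Then
$$0\le\psi_a\le\Id,\qquad \nu(\psi_a)=\nu(K),\qquad L\psi_a=a(K-\psi_a).$$
This field is $C^2$, since $K$ is locally Lipschitz, and its gradient is bounded by \eqref{standard}. This justifies the integrations by parts below.

\begin{lemm}\label{flux}
We have $[\psi_a]_1\le C/a$.
\end{lemm}
\begin{proof}
Write $\psi=\psi_a$ and $x_j=\langle\psi^{(1)}u_j,u_j\rangle^{1/2}\le1$. For $1\le j<j_*$, let $\psi$ and $K$ act on the newest slot of $h_j$. Integration by parts gives
$$a\langle(\psi-K)h_j,h_j\rangle=-\langle(L\psi)h_j,h_j\rangle=2\langle\psi^{(2)}u_{j+1},u_{j+1}\rangle-2\langle\psi h_j,Lh_j\rangle.$$
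Put
$$e_j=\|\alpha_jh_j-u_j\|+\|\alpha_j^{-1}Lh_j-u_j\|+s_{j+1}+\langle K^{(1)}u_j,u_j\rangle^{1/2}.$$
Then $\sum e_j^2\le C$ by Lemmas \ref{energy} and \ref{swap}. In the identity above, replace $\alpha_jh_j$ and $\alpha_j^{-1}Lh_j$ by $u_j$, and $\psi^{(2)}$ by $\psi^{(1)}$. We obtain
$$a\alpha_j^{-2}x_j^2\le2(x_{j+1}^2-x_j^2)+Ce_j(x_j+x_{j+1}+e_j).$$
Summing and using Cauchy-Schwarz, we get $a[\psi]_1^2\le C(1+[\psi]_1)$.
\end{proof}

\section{Rare matrix fields}\label{rare}

A measurable field $A$ of symmetric matrices, acting on a given set of slots, is \emph{$\kappa$-rare} if $0\le A\le\Id$ and $\nu(A)\le\kappa\,\Id$. For instance, under $\gamma_d$ the projection onto the line through $x$ is $(1/d)$-rare.

\subsection{Tensor powers}

\begin{lemm}\label{powers}
Let $M\ge1$ and $B=(\Id+M\psi_a)^{-1}$. If $i$ is a power of two and $ai\le\lambda$, then $B^{\otimes i}$ is $(2\eps(\nu)+2/M)^i$-rare.
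\end{lemm}
\begin{proof}
Let $H_p=B^{-1/2}(\partial_pB)B^{-1/2}$. Differentiating the inverse and using $L\psi_a\ge-a\psi_a$ gives
$$B^{-1/2}(LB)B^{-1/2}\le a-2\sum_pH_p^2.$$
By the product rule, $W=B^{\otimes i}$ satisfies
$$W^{-1/2}(LW)W^{-1/2}\le ai-\sum_p\Big(2\sum_k(H_p^{(k)})^2+\sum_{k\ne l}H_p^{(k)}H_p^{(l)}\Big)\le ai.$$
Thus $LW\le aiW$.

Let $b_i=\|\nu(W)\|_{op}$. Write a unit tensor in singular value form $\xi=\sum t_k\,e_k\otimes f_k$. Then
$$(W\otimes W)\xi\cdot\xi=\sum_{k,l}t_kt_l(We_k\cdot e_l)(Wf_k\cdot f_l)\le\frac12\sum_{k,l}t_kt_l\big((We_k\cdot e_l)^2+(Wf_k\cdot f_l)^2\big).$$
Hence $b_{2i}$ is at most the supremum of $\|Z\|^2$ over the fields $Z=D^{1/2}WD^{1/2}$, where $D\ge0$ is constant with $\mathrm{tr}\,D^2=1$. Here matrices carry the Hilbert-Schmidt norm. For such $Z$ we have $|\nu(Z)|\le b_i$ and
$$\|\nabla Z\|^2=\int\mathrm{tr}(Z\,LZ)\,d\nu\le ai\|Z\|^2.$$
If $2ai\le\lambda$, the Poincaré inequality gives $\|Z\|^2\le b_i^2+\|Z\|^2/2$. So $2b_{2i}\le(2b_i)^2$. Finally, $B\le\Id-\frac M{M+1}\psi_a$ gives $b_1\le\eps(\nu)+1/M$.
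\end{proof}

\subsection{Action of the chain on rare fields}

For a family $\cS=\{S_1,\dots,S_q\}$ of disjoint sets of slots, let
$$\|w\|_{\cS,\kappa}=\sup\big\{\|A_1\cdots A_qw\|:\ A_l\text{ is a $\kappa$-rare field on }S_l\big\}.$$
The next lemma is the precise form of the statement that one differentiation removes at most one rare factor.

\begin{lemm}\label{local}
Let $q\ge2$ and $0<\rho<1$. If the sets $S_l$ avoid the slot contracted by $T_j^*$, then
$$\|T_j^*w\|_{\cS,\kappa}\le C\Big(q^2\sqrt\rho\,\|w\|+\rho^{-1}\sum_{l}\|w\|_{\cS\setminus\{S_l\},\,\kappa\rho^{-4}}\Big).$$
\end{lemm}
\begin{proof}
Fix $t>0$. For a $\kappa$-rare field $A$, put $A'=\Id-\rho(P_tA+\rho)^{-1}$. This field is $(\kappa/\rho)$-rare, and \eqref{standard} gives $\sum_p|(\partial_pA')\xi|^2\le|\xi|^2/(2t\rho^2)$. Also
$$(\Id-A')P_t(A^2)(\Id-A')\le\rho\,\Id.$$
Let $Q$ be $P_t$, or $\vec P_t$ with $J_t$ acting on a slot outside the $S_l$. Cauchy-Schwarz in the Feynman-Kac formula then shows that $(\Id-A')QA$ has norm at most $\sqrt\rho$ on $L^2(\nu)$. Write $\bA=A_1\cdots A_q$ and $\bA'=A_1'\cdots A_q'$. Telescoping, and then taking adjoints, we get
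\begin{equation}\label{spread}
\|(\Id-\bA')Q\bA\|\le q\sqrt\rho,\qquad \|\bA Qw\|\le\|\bA'w\|+q\sqrt\rho\,\|w\|.
\end{equation}
Let $\|Z\|=1$ and $Y=P_t(\bA Z)$. By \eqref{standard} and \eqref{spread},
$$\|\nabla P_tY-\vec P_t\nabla(\bA'Y)\|\le q\sqrt{\rho/t}.$$
The product rule gives $\nabla(\bA'Y)=\sum_l\bA'_lY_l$, where $\bA'_l=\prod_{k\ne l}A_k'$ and $\|Y_l\|\le2\rho^{-1}t^{-1/2}$. We bound $\|\bA_l'\vec P_tw\|$ by \eqref{spread}, applied to the fields $A_k'$ with $\rho^3$ in place of $\rho$. Pairing $w$ with $\nabla P_tY$ and taking the supremum over $Z$ yields
$$\|\bA P_{2t}\nabla^*w\|\le t^{-1/2}\Big(3q^2\sqrt\rho\,\|w\|+2\rho^{-1}\sum_l\|w\|_{\cS\setminus\{S_l\},\,\kappa\rho^{-4}}\Big).$$
To finish, integrate in $t$, using $G(L)=\Gamma(\frac12+\eta)^{-1}\int_0^\infty t^{\eta-1/2}e^{-\eta\lambda t}P_t\,dt$.
\end{proof}

\section{The spectral estimate}\label{limit}

Suppose that Theorem \ref{tensor} fails for some $m$ and $\delta$. Then there are measures $\nu_n$ with $\eps(\nu_n)\to0$ and smooth compactly supported fields $F_n$ with $m$ slots such that $\|F_n\|=1$ and
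\begin{equation}\label{contra}
\sum_{o}\langle(\Id-K_n)^{(o)}F_n,F_n\rangle>\|\nabla F_n\|^2+\delta,
\end{equation}
where $o$ runs over the original slots. Adding a sufficiently small multiple of $|x|^2$ to each potential and renormalizing, we may assume uniform convexity. Since $\|\nabla F_n\|^2\le m$, we can run the chain from $F_n$. We often omit the index $n$.

Let $\cH_n=\bigoplus_{j=0}^{j_*}L^2(\nu_n;(\R^{d_n})^{\otimes(m+j)})$ and $U=(u_0,\dots,u_{j_*})\in\cH_n$. Let $T$ act by $T_j$ from summand $j$ to summand $j+1$, and by zero on the last summand. Then $U=F+TU$ and $\|T\|^2\le\omega$.

By convention, a field on a set of slots acts as zero on the summands in which one of those slots is missing. The auxiliary fields in the proof of Lemma \ref{local} do not depend on $j$ or $w$. So that lemma holds for $T^*$ on $\cH_n$, with all ages increased by one on the right-hand side.

Fix a free ultrafilter, along which all limits in $n$ are taken. Let $\cH$ be the Hilbert ultraproduct of the $\cH_n$: the space of bounded sequences, modulo those whose norm tends to zero. The sequence $U$ need not be bounded. Our first task is to show that it still defines a linear form on a subspace of $\cH$.

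\subsection{Test vectors}

A bounded sequence $(w_n)$ is \emph{tame} if there are $q,i_0\ge1$ and $\beta,C_w>0$ such that
$$\|w_n\|_{\cS,\kappa}\le C_w\kappa^\beta$$
for all $n$, all $\kappa>0$ and all families $\cS$ of $q$ disjoint sets of ages greater than $i_0$.

Tame sequences form a vector space, since $q$ and $i_0$ can always be increased. Bounded sequences of constant fields are tame, with $q=1$ and $\beta=1/2$. Tameness is preserved by bounded matrix fields acting on a fixed slot, and by deleting the summand $j=0$. It is also preserved by $T^*$: use Lemma \ref{local} with $q+1$ sets and $\rho$ a small power of $\kappa$.

\begin{lemm}\label{closable}
If $w$ is tame, then $\Lambda(w)=\lim\langle U,w_n\rangle$ is finite. It vanishes if $\lim\|w_n\|=0$.
\end{lemm}
\begin{proof}
We may assume that $q$ is a power of two. Choose $M\ge1$ with $(3/M)^{\beta/q}\le\frac12(4\omega)^{-2}$. Let $W_p$ be the field $B^{\otimes2^p}$ of Lemma \ref{powers}, with $a=\lambda2^{-p}$, acting on the ages $2^p<i\le2^{p+1}$. Since $(\Id-B)^2\le M\psi_a$, Lemmas \ref{swap} and \ref{flux} give
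$$\|(1-W_p)U\|\le2^{(p+1)/2}+\sqrt M\sum_{2^p<i\le2^{p+1}}[\psi_a]_i\le C\sqrt M\,(4\omega)^{2^p}.$$
The first term accounts for the summands with a missing slot.

If $2^p\ge\max(q,i_0)$, split these ages into $q$ equal blocks. As soon as $2\eps(\nu_n)\le1/M$, Lemma \ref{powers} and tameness give
$$\|W_pw_n\|\le C_w(3/M)^{\beta2^p/q}\le C_w2^{-2^p}(4\omega)^{-2^{p+1}}.$$
The $W_p$ are commuting self-adjoint contractions, and for each $n$ they vanish when $p$ is large. Therefore
$$1=(1-W_{p_0})+\sum_{p\ge p_0}W_{p_0}\cdots W_p(1-W_{p+1}).$$
It follows that, for every large $p_0$,
$$|\langle U,w_n\rangle|\le C\sqrt M\,\Big((4\omega)^{2^{p_0}}\|w_n\|+C_w2^{-2^{p_0}}\Big).$$
This proves the first claim. For the second, take the limit in $n$ and then let $p_0\to\infty$.
\end{proof}

Thus $\Lambda$ is a well-defined linear form on the subspace $\cW\subset\cH$ of vectors having a tame representative. Let $\cW_+\subset\cW$ consist of the vectors whose component $j=0$ vanishes.

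\subsection{Varying slots}

Call a sequence $A=(A_n)$ of $d_n\times d_n$ matrix fields \emph{negligible} if $A_n$ is $\kappa_n$-rare with $\lim\kappa_n=0$. An example is $\Id-K$. For each slot $i$, original or of a given age, let $\Pi_i$ be the orthogonal projection of $\cH$ onto the closed span of the ranges of $A^{(i)}$, over all negligible $A$. Note that $A^{(i)}=A^{(i)}\Pi_i\le\Pi_i$.

\begin{lemm}\label{proj}
The $\Pi_i$ commute, vanish on constant fields, and preserve $\cW$ and $\cW_+$. For every $w\in\cH$ there is a negligible $A$ with $\prod_{i\in S}\Pi_iw=\prod_{i\in S}A^{(i)}w$ for all finite sets $S$ of slots.
\end{lemm}
\begin{proof}
If $A$ is negligible and $l\ne i$, the self-adjoint operator $A^{(l)}$ preserves the range of $\Pi_i$, so it commutes with $\Pi_i$. Then $\Pi_i$ preserves the range of $\Pi_l$, and the two projections commute. A constant field $c$ satisfies $\|A_n^{(i)}c\|^2\le\kappa_n\|c\|^2$, so $\Pi_ic=0$.

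Given $w$, there are countably many negligible $A_1,A_2,\dots$ such that each $\Pi_iw$ lies in the closed span of the ranges of the $A_k^{(i)}$. The sequence $D=\sum2^{-k}A_k$ is negligible, say $\kappa_n$-rare with $\kappa_n>0$. Let $A$ be its pointwise spectral projection on $(\sqrt{\kappa_n},1]$, which is $\sqrt{\kappa_n}$-rare. Pointwise,
$$\|(\Id-A)A_k\|_{op}^2\le2^k\sqrt{\kappa_n}.$$
So $A^{(i)}A_k^{(i)}=A_k^{(i)}$ on $\cH$, whence $A^{(i)}w=A^{(i)}\Pi_iw=\Pi_iw$. The product formula follows by commutation. Since $A^{(i)}$ preserves tameness and acts summand by summand, $\Pi_i$ preserves $\cW$ and $\cW_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Fix $k_1\ge m$, and consider the original slots together with the ages $1,\dots,k_1+1$. Their projections have a joint spectral resolution $E\mapsto\Pi(E)$ on the finite set of patterns $\pi=(\pi_i)$, with $\pi_i\in\{0,1\}$. Put
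$$y_0(E)=\|\Pi(E)F\|^2,\qquad y(E)=\sup\{\Lambda(w)^2:\ w\in\Pi(E)\cW_+,\ \|w\|\le1\}\in[0,\infty].$$
Both are measures, because squared dual norms add over orthogonal direct sums. For $m\le k\le k_1$, let $N_k$ be the sum of the $\pi_i$ over the original slots and the ages $1,\dots,k$. Let $N_k'=N_k-\pi_1+\pi_{k+1}$ be the same sum with ages increased by one. Put $e=\lim\|\nabla F\|^2$.

\emph{Step 1: bounds on $y$.} Let $i$ be an age, and let $w\in\cW_+$ satisfy $\Pi_iw=0$. Then $w=Dw$ in $\cH$, where $D=1-(\Id-K)^{(i)}$. This operator equals $K^{(i)}$ on the summands $j\ge i$ and the identity on the others. By Lemma \ref{closable}, $\Lambda(w)=\lim\langle D(U-F),w\rangle$. Hence $y(\pi_i=0)\le\lim[K]_i^2+i-1$. By \eqref{sums} and Lemma \ref{swap},
\begin{equation}\label{ybounds}
y(\pi_1=0)\le e,\qquad y(N_k<m)\le Y:=\sum_{i=1}^my(\pi_i=0)\le C_m\log^2(1/\eta).
\end{equation}

\emph{Step 2: one step of the chain.} We claim that for $0\le r<m$,
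\begin{equation}\label{step}
y(N_k'\le r-1)+1-\eta\le\omega\,(y+y_0)(N_k\le r).
\end{equation}
Let $w\in\Pi(N_k'\le r-1)\cW_+$. If $r=0$, then $w=0$. Otherwise, every product of negligible fields on $r$ of the slots counted by $N_k'$ annihilates $w$. Apply Lemma \ref{local} to $r+1$ singletons, take the limit in $n$, and let $\rho\to0$. We find that every product of negligible fields on $r+1$ of the slots counted by $N_k$ annihilates $T^*w$. So $T^*w\in\Pi(N_k\le r)\cW$ by Lemma \ref{proj}.

Every constant field $c$ lies in this space too, and it is orthogonal to $T^*w$ because $Tc=0$. Moreover $\Lambda(w)=\Lambda(T^*w)$, because $U=F+TU$. Splitting $T^*w+c$ into its components $j=0$ and $j\ge1$, we get
$$\big(\Lambda(w)+\Lambda(c)\big)^2\le(y+y_0)(N_k\le r)\,\big(\omega\|w\|^2+\|c\|^2\big).$$
By \eqref{sums}, the squared norm of $\Lambda$ on constant fields is at least $1-\eta$. Optimizing over $w$ and $c$ proves \eqref{step}.

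\emph{Step 3: summation.} We have
$$(m-N_k)_+-(m-1-N_k')_+\le(1-\pi_1)+\mathbf 1_{E_k},\qquad E_k=\{\pi_{k+1}=1,\ N_k<m\}.$$
Sum \eqref{step} over $r$. All terms are finite by \eqref{ybounds}, and we obtain
$$m(1-\eta)\le\omega\int(m-N_k)_+\,dy_0+(\omega-1)mY+e+y(E_k).$$
The field $F$ has only original slots, so \eqref{contra} gives
$$\int(m-N_k)_+\,dy_0=m-\sum_o\|\Pi_oF\|^2\le m-e-\delta.$$
Since $N_{k+1}=N_k+1$ on $E_k$, each pattern belongs to at most $m$ of the sets $E_k$. These sets lie in $\{N_m<m\}$, so $y(E_k)\le mY/(k_1-m+1)$ for some $k$. Letting $k_1\to\infty$, we conclude that
$$\delta\le m\eta+(\omega-1)m(1+Y)\le C_m\,\eta\log^3(1/\eta).$$
This is a contradiction when $\eta$ is small.
\end{proof}

\section{Stability of Gaussian isoperimetry}\label{iso}

\begin{proof}[Proof of Theorem \ref{BE}]
For $m=1$, Theorem \ref{tensor} gives $\|Lf\|^2\ge(1-\delta)\|\nabla f\|^2$, and hence the bound on $C_P(\nu)$.

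Next take an even $m\ge1/\delta$, and $\eps$ so small that $L_m\ge m-\frac12$. Let $Y=\nabla f/|\nabla f|$ and $Z=\nabla P_tf/|\nabla P_tf|$, with $0/0=0$, and put $\xi=Z(X_0)\cdot J_tY(X_t)$. By \eqref{standard},
$$|\nabla P_tf|(X_0)=\E\big[\xi\,|\nabla f|(X_t)\,\big|\,X_0\big],\qquad \E\,\xi^m=\langle Z^{\otimes m},e^{-tL_m}Y^{\otimes m}\rangle\le e^{-(m-1/2)t}.$$
Since $(z-1)_+\le z^m/m$, we get $\E(\xi-e^{-t})_+\le e^{-t/2}/m$. This proves \eqref{comm}.

For isoperimetry we adapt the semigroup method of \cite{BL}. Assume \eqref{comm} with a constant $\delta'$ to be chosen. First let $f$ be Lipschitz with values in $[\kappa,1-\kappa]$, and put
$$R_t=\big(I(P_tf)^2+e^{-2t}(P_t|\nabla f|)^2\big)^{1/2}\ge I(\kappa).$$
Integration by parts, the convexity of the Euclidean norm and the identity $II''=-1$ give
$$\frac d{dt}\int R_t\,d\nu\le\int\frac{|\nabla P_tf|^2-e^{-2t}(P_t|\nabla f|)^2}{R_t}\,d\nu\le\frac{2\delta'e^{-t/2}\|\nabla f\|_\infty^2}{I(\kappa)}.$$
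Integrating over $t>0$,
\begin{equation}\label{bobkov}
I(\nu(f))\le\int\big(I(f)+|\nabla f|\big)d\nu+4\delta'\|\nabla f\|_\infty^2/I(\kappa).
\end{equation}

Now let $f$ be Lipschitz with values in $[0,1]$ and $\nu(|\nabla f|)\le1$. Put $\tilde f=\kappa+(1-2\kappa)P_sf$. By \eqref{standard}, $\|\nabla\tilde f\|_\infty^2\le1/(2s)$ and $\nu(|\nabla\tilde f|)\le\nu(|\nabla f|)$. By duality, the last formula in \eqref{standard} also gives Ledoux's estimate $\nu(|P_sf-f|)\le\sqrt{2s}\,\nu(|\nabla f|)$, see \cite{Led}. Since $\int_0^1I'^2=1$, we have $|I(p)-I(p')|\le|p-p'|^{1/2}$. So \eqref{bobkov} for $\tilde f$ implies
$$I(\nu(f))\le\int\big(I(f)+|\nabla f|\big)d\nu+2\big(\kappa+\sqrt{2s}\big)^{1/2}+\frac{2\delta'}{sI(\kappa)}.$$
Choose $\kappa$ and $s$, and then $\delta'$, so that the last two terms add up to at most $\delta$. If $\nu^+(A)<1$, take $f=(1-\mathrm{dist}(\cdot,A)/h)_+$ along a sequence $h\to0$ realizing $\nu^+(A)$. This gives $\nu^+(A)\ge I(\nu(A))-\delta$, which is trivial when $\nu^+(A)\ge1$.
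\end{proof}

\section{From Stein discrepancy to curvature}\label{stein}

In this section $\nu$ is an arbitrary isotropic log-concave measure. We first recall the construction of \cite{CFP}. For $|\theta|=1$, the linear form $\nabla f\mapsto\int(x\cdot\theta)f\,d\nu$ has norm at most $\sqrt{C_P(\nu)}$. It is therefore represented by a vector field $\tau_\theta$ with $\|\tau_\theta\|^2\le C_P(\nu)$, and isotropy gives $\nu(\tau_\theta)=\theta$. Hence
\begin{equation}\label{SC}
S(\nu)^2\le\sup_{|\theta|=1}\|\tau_\theta-\theta\|^2\le C_P(\nu)-1.
\end{equation}
A little Gaussian noise turns a small Stein discrepancy into the hypothesis of Theorem \ref{BE}.

\begin{lemm}\label{smooth}
Let $Y_s=X+B_s$, where $X$ has law $\nu$ and $B$ is an independent Brownian motion. The law $\nu^s$ of $Y_{2s}/\sqrt{1+2s}$ has a smooth convex potential, and $\eps(\nu^s)\le S(\nu)/s$.
\end{lemm}
\begin{proof}
Let $e^{-V_s}$ be the density of $Y_s$. Then $V_s$ is smooth, and convex by Prékopa's theorem. Fix a unit vector $\theta$ and put $h_s(y)=(1+s)\partial_\theta V_s(y)-y\cdot\theta$. For a test function $\phi$, integration by parts gives
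\begin{equation}\label{score}
\E[h_s(Y_s)\phi(Y_s)]=\E[\partial_\theta\phi(Y_s)-(X\cdot\theta)\phi(Y_s)].
\end{equation}
The function $x\mapsto\E\phi(x+B_s)$ has energy at most $\E\phi(Y_s)^2/s$ under $\nu$. So $\E h_s(Y_s)^2\le S(\nu)^2/s$.

Formula \eqref{score} also shows that $h_{2s}(y)=\E[h_s(Y_s)\,|\,Y_{2s}=y]$. Therefore
$$\nabla h_{2s}(y)=s^{-1}\mathrm{Cov}\big(h_s(Y_s),Y_s\,|\,Y_{2s}=y\big).$$
The conditional law of $Y_s$ is $s^{-1}$-uniformly log-concave, so its covariance is at most $s\,\Id$. By Cauchy-Schwarz, $\E|\nabla h_{2s}(Y_{2s})|^2\le S(\nu)^2/s^2$.

In terms of the potential $V$ of $\nu^s$, this reads $\int|(\nabla^2V-\Id)\theta|^2d\nu^s\le S(\nu)^2/s^2$. Since $(\Id-K)^2\le(\nabla^2V-\Id)^2$, the claim follows.
\end{proof}

We need two known facts about a log-concave measure $\nu$. First, $\nu$ is the image of the law of $X+B_s$ under a $1$-Lipschitz map, for every $s>0$. This is due to Klartag and Putterman \cite{KP}, using the map of Kim and Milman \cite{KM}. Second, $I_\nu$ is concave on $(0,1)$ and symmetric about $1/2$, see \cite{M1}.

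\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{SC}, (i) implies (ii).

Assume (ii) and fix $s>0$. By Lemma \ref{smooth}, $\eps(\nu_n^s)\to0$. Since $\nu_n$ is a $\sqrt{1+2s}$-Lipschitz image of $\nu_n^s$, Theorem \ref{BE} gives
$$\limsup C_P(\nu_n)\le1+2s,\qquad I_{\nu_n}\ge(1+2s)^{-1/2}\big(I-o(1)\big).$$
Letting $s\to0$ proves (i) and the lower bound in (iii).

For the upper bound, let $\rho_n$ and $H_n$ be the density and the distribution function of the first coordinate. Half-spaces give $I_{\nu_n}\le\rho_n\circ H_n^{-1}$. By (ii) and Stein's characterization, these marginals converge weakly to $\gamma_1$. Being log-concave, their densities converge locally uniformly. So the concave functions $\rho_n\circ H_n^{-1}$ converge to $I$ locally uniformly on $(0,1)$, and by monotonicity near the endpoints they converge uniformly. This proves (iii).

Finally assume (iii). For large $R$ put $I_R(p)=\min(I(p),Rp,R(1-p))$. This is the profile of the even log-concave measure $\mu_R$ on $\R$ which is Gaussian on an interval $[-x_R,x_R]$, with $x_R\le R$, and continues exponentially with rate $R$. By (iii) and concavity, $I_{\nu_n}\ge(1-o(1))I_R$. Monotone rearrangement onto $(\R,\mu_R)$ and the co-area formula then give $\limsup C_P(\nu_n)\le C_P(\mu_R)$.

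The Stein kernel $\rho(x)^{-1}\int_x^\infty y\rho(y)dy$ of $\mu_R=\rho\,dx$ equals $|x|/R+R^{-2}$ in the tails. Between the tails it differs from $1$ by at most $2\Phi'(x_R)/\Phi'(x)$. So its distance to $1$ in $L^2(\mu_R)$ tends to $0$ as $R\to\infty$. The implication (ii)$\Rightarrow$(i), applied after normalizing the variance, gives $C_P(\mu_R)\to1$. This proves (i).
\end{proof}

\subsection{Application: laws of Lipschitz functions}

\begin{proof}[Proof of Corollary \ref{obs}]
Fix $R>0$ and $\delta'\in(0,1)$. By Theorem \ref{main}, for small $\eps$ we have $I_\nu\ge(1-\delta')I$ on $[\Phi(-R),\Phi(R)]$. The function $H(t)=\nu(f\le t)$ satisfies $H'\ge I_\nu(H)$ almost everywhere. Hence the nondecreasing map $g_0=H^{-1}\circ\Phi$, which sends $\gamma_1$ to $f_\#\nu$, is $(1-\delta')^{-1}$-Lipschitz on $(-R,R)$.

We may assume $g_0(0)=0$, and then $\|g_0\|_{L^2(\gamma_1)}\le2\sqrt{C_P(\nu)}\le3$. Let $g=(1-\delta')g_0$ on $(-R,R)$, extended continuously by constants. This function is $1$-Lipschitz, and
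$$\|g-g_0\|_{L^1(\gamma_1)}\le3\delta'+3\sqrt{2\Phi(-R)}.$$
The right-hand side is at most $\delta$ for suitable $R$ and $\delta'$.
\end{proof}

\subsection{Application: sums of independent vectors}

\begin{corol}
For every $\delta>0$ there is $\eps>0$ with the following property in every dimension. If $X_1,\dots,X_k$ are independent, isotropic and log-concave, $\sum a_i^2=1$ and $\max|a_i|\le\eps$, then the law $\nu$ of $\sum a_iX_i$ satisfies $\|I_\nu-I\|_\infty\le\delta$.
\end{corol}
\begin{proof}
Let $X=\sum a_iX_i$, and let $\tau_\theta^i$ be the field in \eqref{SC} for $X_i$. Then
$$\E[(X\cdot\theta)f(X)-\partial_\theta f(X)]=\E\Big[\sum a_i^2\big(\tau_\theta^i(X_i)-\theta\big)\cdot\nabla f(X)\Big].$$
The vectors $\tau^i_\theta(X_i)-\theta$ are independent and centered. By \eqref{SC} and the KLS theorem, $S(\nu)^2\le24\sum a_i^4\le24\eps^2$. Now apply Theorem \ref{main}.
\end{proof}

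\section{Comparison}\label{comparison}

For a log-concave measure with $C_P(\nu)\le1+\eps$, the Buser-Ledoux inequality \cite{Led} gives $I_\nu(p)\ge c\min(p,1-p)$. The KLS theorem gives a bound of the same shape from isotropy alone. The two-sided exponential law shows that neither hypothesis by itself gives a better shape. Theorem \ref{main} says that together they determine the whole profile as $\eps\to0$. Applying \eqref{cfp} to marginals only reaches sets that depend on $o(1/\eps)$ linear functionals.

The stability theorems of De Philippis and Figalli \cite{DF} and of Courtade and Fathi \cite{CF} assume $\nabla^2V\ge\Id$, so Gaussian isoperimetry holds there from the start. Averaged criteria such as Veysseire's \cite{V} involve the smallest eigenvalue of $\nabla^2V$, which may vanish identically in our setting. Consider the isotropic density proportional to $e^{-\sqrt{d+1}\,|x|}$. It has the Stein kernel $\frac{1+\sqrt{d+1}\,|x|}{d+1}\,\Id$, so $S(\nu)^2\le1/d$ and Theorem \ref{main} applies. Yet its potential is affine on every ray from the origin, and the variance of $|x|$ tends to $1$, against $1/2$ under $\gamma_d$.

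Two features of Theorem \ref{main} cannot be removed. The measures $\mu_R$ show that the additive error cannot be replaced by a multiplicative one valid for all $p$. Log-concavity is also needed: halving the Gaussian density on a very short interval around $0$ hardly changes the Poincaré constant, but it halves the profile at $1/2$. We leave open the rate at which $\|I_\nu-I\|_\infty$ tends to zero with $C_P(\nu)-1$.

\end{document}
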